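\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}

\title{A characterisation of the local-global property\\ for $G$-invariant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$G$-term} is a term operation whose value does not change when a permutation from the group $G\le\Sym(n)$ is applied to its arguments. Kazda and Kompatscher showed that the existence of a $G$-term has the \emph{local-global property} when $G$ is a direct product of regular groups, gave a class of groups for which it does not, and left the classification open.

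We give a group-theoretic condition that is necessary and sufficient for every finite permutation group. It holds for all nilpotent groups, and it holds for a transitive solvable group exactly when every prime divisor of $|G|$ divides $n$. For all groups that satisfy the condition, the existence of a $G$-term in a finite algebra is decidable in polynomial time.
\end{abstract}

\section{Introduction}

Most polynomial time algorithms that test a finite algebra for a Maltsev condition rest on one principle: terms that satisfy the required identities on boundedly many tuples can be assembled into terms that satisfy them everywhere. This \emph{local-global property} has been established for many conditions, often under the assumption of idempotence \cite{FV,Horowitz,KV,Kazda}. It fails for minority terms \cite{KOVZ}, and no description is known of the conditions that have it.

Kazda and Kompatscher \cite{KK}, following a suggestion of Valeriote, studied this problem for the conditions $\Sigma_G$, which ask for a term invariant under a permutation group $G\le\Sym(n)$. They proved two main results. First, $\Sigma_G$ has the local-global property if $G$ is a direct product of regular groups \cite[Theorem 15]{KK}. Second, the property fails if $G$ has no fixpoint but some element of $G$ has a unique fixpoint and all its other cycles have equal length \cite[Theorem 17]{KK}. To our knowledge these are the best results so far. Many groups fall under neither; the example named in \cite{KK} is $A_4$ acting transitively on six points.

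In this paper we settle the problem for all finite permutation groups. We prove in Theorem~\ref{thm:main} that $\Sigma_G$ has the local-global property if and only if $G$ is \emph{mobile}. This is a finite condition on the subgroups of $G$, their orbits and their simple quotients. The answer is the same for arbitrary algebras and for finite idempotent algebras, which answers \cite[Question 22(1)]{KK} for the conditions $\Sigma_G$.

For many groups the criterion is easy to evaluate. The local-global property holds whenever $G$ induces a regular or a nilpotent group on each orbit. It fails whenever some prime divides the orders of all these induced groups, but not the lengths of all orbits. These two special cases already contain the two classes of groups from \cite{KK}. For a transitive solvable group the property holds if and only if every prime divisor of $|G|$ divides the degree, so it holds for $A_4$ on six points. We also show that equivalent conditions of height~1 have or lack the property together, which answers \cite[Question 21]{KK} for such conditions when equivalence is taken over all algebras.

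Our proofs use several earlier ideas. An induction that treats a few arbitrary tuples together with many degenerate ones occurs in the proof of \cite[Theorem 15]{KK}. Combining terms that fail on disjoint sets is familiar from absorption theory, see \cite{BK}. Counterexamples with many basic operations, each failing in a different place, occur in \cite{KOVZ,KK}. The common quotient attached to two commuting group actions on tuples is used by Meyer and Starke \cite{MS}, who showed that finite simple groups govern the existence of symmetric terms of all arities; see also \cite{CK}.

Section~\ref{sec:background} fixes the notation. Section~\ref{sec:mobile} defines mobile groups and states the main theorem. Its two directions are proved in Sections~\ref{sec:positive} and~\ref{sec:negative}. Section~\ref{sec:transitive} specialises the result to transitive groups, and Section~\ref{sec:open} lists what remains open.

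\section{Background}\label{sec:background}

\subsection{Preliminaries}

All groups are finite, and the groups $\Z_p$ of prime order count as simple. Throughout, $X$ is a set with $n\ge1$ elements. For $G\le\Sym(X)$ we write $G_x$ for the stabiliser of $x$. A \emph{fixpoint} of a group is a point fixed by all its elements. The \emph{constituents} of $G$ are the groups that $G$ induces on its orbits. A \emph{section} of a group is a quotient of a subgroup. We will often use the following fact.

\begin{lemma}\label{lem:equiv}
Let a group $P$ act on sets $Y$ and $Z$. If $P_y$ has a fixpoint in $Z$ for every $y\in Y$, then there is a $P$-equivariant map $Y\to Z$.
\end{lemma}

\begin{proof}
For a representative $y$ of each orbit choose a fixpoint $z$ of $P_y$, and map $py$ to $pz$.
\end{proof}

Let $\A$ be an algebra with universe $A$. We regard a tuple $a\in A^X$ as a map, and write $ag=a\circ g$ for $g\in\Sym(X)$. This is a right action. For $N\le\Sym(X)$ let
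\[
\Fix(N)=\{a\in A^X : ag=a\text{ for all }g\in N\}.
\]
If $F\subseteq A^X$ is invariant under $G$, then $G$ acts from the left on the functions $t\colon F\to A$ by
\[
(gt)(a)=t(ag).
\]
For $F=A^X$ this action preserves the set of term operations. A term operation $t\colon A^X\to A$ is a \emph{$G$-term on} a set $F\subseteq A^X$ if $t(ag)=t(a)$ for all $a\in F$ and $g\in G$. It is then also a $G$-term on $FG=\{ag:a\in F,\ g\in G\}$. A \emph{$G$-term} is a $G$-term on $A^X$, and $\Sigma_G$ is the condition that one exists.

\subsection{The local-global property}

A \emph{strong Maltsev condition} $\Sigma$ is a finite set of identities. It has \emph{height 1} if each side of each identity contains exactly one function symbol. Let $F$ be a set of assignments of elements of $A$ to the variables of $\Sigma$. The algebra $\A$ \emph{satisfies $\Sigma$ on $F$} if the function symbols can be interpreted by term operations so that all identities hold under all assignments from $F$.

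\begin{definition}[\cite{KK}]
The condition $\Sigma$ has the \emph{$k$-local-global property} if every algebra that satisfies $\Sigma$ on all sets of size at most $k$ satisfies $\Sigma$ on all finite sets. It has the \emph{local-global property} if this is so for some $k$. Both notions can be restricted to a class of algebras.
\end{definition}

We say that $\Sigma_1$ \emph{implies} $\Sigma_2$ if every algebra satisfying $\Sigma_1$ satisfies $\Sigma_2$. Conditions that imply each other are \emph{equivalent}. The next lemma is not needed for the main theorem, but it is useful in examples.

\begin{lemma}\label{lem:invariance}
Let $\Sigma_1,\Sigma_2$ be strong Maltsev conditions of height 1 such that $\Sigma_1$ implies $\Sigma_2$. There is a constant $C$ such that, for all $k$, an algebra satisfying $\Sigma_1$ on all sets of size at most $Ck$ satisfies $\Sigma_2$ on all sets of size at most $k$. In particular, if $\Sigma_1$ and $\Sigma_2$ are equivalent and one has the local-global property, then so does the other.
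\end{lemma}

\begin{proof}
Apply the implication to the countably generated free algebra of the variety defined by $\Sigma_1$. For each symbol $g$ of $\Sigma_2$ we get a term $t_g$ in the symbols of $\Sigma_1$, such that the identities of $\Sigma_2$ become consequences of $\Sigma_1$. Fix a derivation of each of them. This is a chain of terms in which each step replaces one subterm, an instance of one side of an identity of $\Sigma_1$, by the same instance of the other side. We may assume that only variables of $\Sigma_2$ occur. Let $C\ge 1$ bound the total number of steps.

Label each occurrence of a function symbol by its distance from the root of its term. Since $\Sigma_1$ has height 1, a step at distance $d$ applies an identity of $\Sigma_1$ to symbols labelled $d$, and the terms substituted for its variables carry only labels greater than $d$.

Given a set $F$ of at most $k$ assignments, interpret the labelled symbols in order of decreasing $d$. When we reach $d$, the values of the substituted terms on $F$ are already determined. So the steps at distance $d$ need $\Sigma_1$ on at most $Ck$ known assignments, and we interpret the symbols labelled $d$ accordingly. In the end all steps are valid on $F$. Since $\Sigma_2$ has height 1, each chain starts and ends with some labelled $t_g$ applied to variables. Hence the labelled terms $t_g$ satisfy $\Sigma_2$ on $F$. The last statement follows by applying the first in both directions.
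\end{proof}

\section{Mobile permutation groups}\label{sec:mobile}

Let $\T$ be a set of simple groups. A group is \emph{$\T$-free} if none of its sections is isomorphic to a member of $\T$. Let $\varphi\colon K\to T$ be an epimorphism with $T\in\T$, and let $K_0\trianglelefteq K$. Then $\varphi(K_0)$ is trivial or equal to $T$, so
\begin{equation}\label{eq:onto}
\text{if $K/K_0$ is $\T$-free, then }\varphi(K_0)=T.
\end{equation}
It follows that $\T$-free groups are closed under extensions, as well as under subgroups and quotients.

Let $K\le\Sym(X)$. An epimorphism $\varphi\colon K\to Q$ \emph{moves} a point $y\in X$ if $\varphi(K_y)\ne Q$. Stabilisers of points in one orbit are conjugate, so the moved points form a union of $K$-orbits. An orbit $Y$ of a group $H\le\Sym(X)$ is \emph{$\T$-movable} if some epimorphism from a subgroup of $H$ onto a member of $\T$ moves every point of $Y$.

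\begin{definition}\label{def:mobile}
Let $M\le G\le\Sym(X)$. A \emph{$\T$-witness for $M$ in $G$} consists of a subgroup $H\le G$, a $\T$-free group $Q$, and epimorphisms
\[
\rho\colon M\to Q,\qquad\theta\colon H\to Q,
\]
such that every orbit of $H$ is $\T$-movable or consists of points moved by $\theta$.

The group $G$ is \emph{mobile} if every subgroup $M\le G$ without fixpoints has a $\T$-witness in $G$, for every set $\T$ of simple groups.
\end{definition}

Only the members of $\T$ that are sections of $G$ matter, so mobility can be checked by a finite computation. A group with a fixpoint is vacuously mobile. We can now state our main result.

\begin{theorem}\label{thm:main}
For every finite permutation group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is mobile.
\item $\Sigma_G$ has the local-global property.
\item $\Sigma_G$ has the local-global property for finite idempotent algebras.
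\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(3) is trivial. We obtain (1)$\Rightarrow$(2) from Theorem~\ref{thm:positive} and (3)$\Rightarrow$(1) from Theorem~\ref{thm:negative}. First we record some facts that help to evaluate the criterion.

\begin{lemma}\label{lem:groups}
Let $G\le\Sym(X)$ and let $p$ be a prime.
\begin{enumerate}
\item An orbit $Y$ of $H\le G$ is $\{\Z_p\}$-movable if and only if some $p$-element of $H$ fixes no point of $Y$. In that case $p$ divides $|Y|$.
\item Some $H\le G$ has only $\{\Z_p\}$-movable orbits if and only if $p$ divides the length of every orbit of $G$.
\item If no constituent of $G$ is $\T$-free, then $G$ has a subgroup $M$ without fixpoints whose only $\T$-free quotient is trivial. In any $\T$-witness for this $M$, all orbits of $H$ are $\T$-movable.
\item If every constituent of $G$ is regular or nilpotent, then $G$ is mobile.
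\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\varphi\colon K\to\Z_p$ moves every point of $Y$, then a $p$-element of $K\setminus\ker\varphi$ fixes none of them. Conversely, if the $p$-element $g$ fixes no point of $Y$, then an epimorphism $\langle g\rangle\to\Z_p$ moves them all. The cycles of $g$ on $Y$ have lengths divisible by $p$.

(2) Necessity follows from (1). If $p$ divides every orbit length, then a Sylow $p$-subgroup $H$ of $G$ has no fixpoint. Each constituent of $H$ has a nontrivial central element. Such an element of a transitive group fixes no point, so (1) applies.

(3) By the closure properties above, every group has a smallest normal subgroup with $\T$-free quotient, and this subgroup is characteristic. Let $M$ be this subgroup of $G$. By closure under extensions, $M$ has no nontrivial $\T$-free quotient. If the normal subgroup $M$ fixed a point, it would fix the whole $G$-orbit of that point, and the corresponding constituent would be $\T$-free. Finally, an epimorphism onto the trivial group moves no point.

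(4) Let $M\le G$ have no fixpoint. The constituents of $M$ are again regular or nilpotent. Let $X_0$ be the union of the $M$-orbits with $\T$-free constituent. Take $H=M$, let $Q$ be the group induced on $X_0$, and let $\rho=\theta$ be restriction to $X_0$. Then $Q$ is $\T$-free, and $\theta$ moves every point of $X_0$.

The constituent on any other orbit $Y$ has a section $T\in\T$. If the constituent is regular, lift this section to an epimorphism $K\to T$ with $K\le M$. It maps $K_y$ to the identity for all $y\in Y$. If the constituent is nilpotent, then $T\cong\Z_p$ for some $p$, and there is a central element of order $p$. This lifts to a $p$-element of $M$, and (1) applies. In both cases $Y$ is $\T$-movable.
\end{proof}

\section{The local-global property for mobile groups}\label{sec:positive}

We will take many terms, each failing to be invariant on a different orbit of tuples, and enlarge their symmetry one subgroup at a time. A small case shows the mechanism.

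\begin{example}\label{ex:klein}
Let $G=\langle\sigma,\tau\rangle\le\Sym(6)$, where $\sigma=(1\,2)(3\,4)$ and $\tau=(1\,2)(5\,6)$. Let $F\subseteq A^6$ be finite and $G$-invariant. Suppose that $u$ and $v$ are $G$-terms on $F\setminus O_1$ and $F\setminus O_2$ respectively, for distinct orbits $O_1,O_2$. Consider
\[
s=f(u,\tau u,v,\tau v,v,\tau v),\qquad \tau s=f(\tau u,u,\tau v,v,\tau v,v).
\]
For any term $f$, the term $s$ is a $G$-term on $F\setminus(O_1\cup O_2)$. On $O_1$ we have $v=\tau v$, so the two argument lists differ by $(1\,2)(3\,4)$. On $O_2$ we have $u=\tau u$, so they differ by $(3\,4)(5\,6)$. Thus $s=\tau s$ on all of $F$, provided that $f$ is a $G$-term on a certain set of at most $8$ tuples.

Construct $s'$ in the same way from two further orbits. Then $f'(s,\sigma s,s',\sigma s',s',\sigma s')$ is invariant on $F$ under both $\sigma$ and $\tau$, provided that $f'$ is a $G$-term on a certain set of at most $16$ tuples. By induction on the number of orbits in $F$, the condition $\Sigma_G$ has the $16$-local-global property.
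\end{example}

In general, the outer term $f$ has to be invariant on an unbounded number of tuples. However, all but boundedly many of these tuples have a large stabiliser. We therefore prove the following stronger statement. The case $M=G$, $M_0=1$, $b=0$ is the implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:positive}
Let $G\le\Sym(X)$ be mobile, let $M_0\trianglelefteq M\le G$, and let $b\ge0$. Then there is a number $k=k(M,M_0,b)$ with the following property. If an algebra $\A$ has $G$-terms on all sets of size at most $k$, then it has an $M$-term on $E\cup F$ for every $E\subseteq A^X$ with $|E|\le b$ and every finite $F\subseteq\Fix(M_0)$.
\end{theorem}

\begin{proof}
We use induction on the pair $(|M:M_0|,|M|)$ in the lexicographic order, for all $b$ at once. If $M=M_0$, then every term is an $M$-term on $F$, and any $k\ge b$ works. If $M$ has a fixpoint, then a projection is an $M$-term. So assume that $M_0\ne M$ and that $M$ has no fixpoint.

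\medskip\noindent\emph{Step 1: the choice of $k$.}
List all subgroups between $M_0$ and $M$ as
\[
M_0=U_0,\ U_1,\ \dots,\ U_q=M,
\]
in order of nondecreasing size. For $1\le c\le q$ let $\T_c$ be the set of simple quotients of $U_c/M_0$. Fix a $\T_c$-witness $(H,Q,\rho,\theta)$ for $M$ in $G$, and let $H_0=\theta^{-1}(\rho(M_0))\trianglelefteq H$. We suppress the dependence of these objects on $c$.

The group $\rho(U_c)/\rho(M_0)$ is a $\T_c$-free quotient of $U_c/M_0$. It has no simple quotient, so it is trivial. Therefore
\begin{gather}
U_c=(U_c\cap\ker\rho)\,M_0,\label{eq:split}\\
|H:H_0|=|\rho(M):\rho(U_c)|\le|M:U_c|<|M:M_0|.\label{eq:index}
\end{gather}
By \eqref{eq:index}, the induction hypothesis applies to $(H,H_0)$. It also applies to $(U,U\cap M_0)$ for every proper subgroup $U$ of $M$. Put
\[
L=n^q,\qquad b'=b|M|+L|M|^{L+1}.
\]
Let $k$ be the maximum of $b+L$, of the numbers $k(U,U\cap M_0,b|M|)$ for the proper subgroups $U$ of $M$, and of the numbers $k(H,H_0,b')$ for $c=1,\dots,q$.

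Fix $\A$ and $E$ as in the statement. The set $\Fix(M_0)$ is $M$-invariant because $M_0$ is normal. So we may assume that $F$ is $M$-invariant and disjoint from $EM$. We use a second induction, on the number of $M$-orbits in $F$. If there are at most $L$ orbits, take a $G$-term on $E$ together with one tuple from each orbit. Otherwise, $F$ has more than $L$ orbits, and for each of them, say $O$, there is an $M$-term on $EM\cup(F\setminus O)$.

\medskip\noindent\emph{Step 2: boxes.}
Let $\Omega$ be the set of $M$-orbits in $EM\cup F$. A \emph{box} is a family $(B_O)_{O\in\Omega}$ of nonempty $M$-invariant sets $B_O\subseteq A^O$ with the following property: for every choice of functions $t_O\in B_O$, a single term operation restricts to $t_O$ on each $O\in\Omega$. The box is \emph{supported on} $\Lambda\subseteq\Omega$ if $|B_O|=1$ for all $O\notin\Lambda$. It has \emph{level $c$} if each of $U_0,\dots,U_c$ has a fixpoint in every $B_O$.

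\medskip\noindent\textbf{Claim.} \emph{Let $0\le c\le q$ and let $\Lambda$ be a set of $n^c$ orbits contained in $F$. There is a box of level $c$, supported on $\Lambda$, with $|B_O|\le|M|^{n^c}$ for all $O$.}

\medskip
The Claim for $c=q$ finishes the proof: choosing a fixpoint of $M$ in each $B_O$ gives an $M$-term on $EM\cup F$.

We prove the Claim by induction on $c$. For $c=0$, take a term $t$ that is an $M$-term on all orbits in $\Omega$ except possibly the one in $\Lambda$. Let $B_O=\{(mt)|_O:m\in M\}$. All these sets but at most one are singletons, so they form a box. It has level $0$ because $M_0$ acts trivially on $A^O$ for $O\subseteq F$.

\medskip\noindent\emph{Step 3: construction of the next box.}
Let $c\ge1$, and let $(H,Q,\rho,\theta)$ be the witness chosen for $c$. Let $X'$ be the set of points moved by $\theta$, and let $Y_1,\dots,Y_r$ be the $H$-orbits outside $X'$, so that $0\le r\le n$. Choose disjoint sets $\Lambda_1,\dots,\Lambda_r\subseteq\Lambda$ of size $n^{c-1}$. Let $B^j$ be a box given by the Claim for $c-1$ and $\Lambda_j$. Put
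\[
P=\{(m,h)\in M\times H:\rho(m)=\theta(h)\}.
\]
This group projects onto both $M$ and $H$.

The group $P$ acts on $X'$ through $H$. Through $M$ it acts on the restrictions of term operations to $EM\cup F$. For $x\in X'$, the projection of $P_x$ to $M$ is the proper subgroup $U=\rho^{-1}(\theta(H_x))$. By the choice of $k$ there is a $U$-term on $EM\cup F$. Hence Lemma~\ref{lem:equiv} gives term operations $w_x$, for $x\in X'$, such that
\begin{equation}\label{eq:w}
w_{hx}=mw_x\quad\text{on }EM\cup F,\quad\text{for all }(m,h)\in P.
\end{equation}

A \emph{filling at} $O\in\Omega$ is a family $z=(z_y)_{y\in X\setminus X'}$ with $z_y\in B^j_O$ whenever $y\in Y_j$. The sets $\Lambda_j$ are disjoint, so there are at most $|M|^{n^c}$ fillings at $O$. There is exactly one if $O$ lies in no $\Lambda_j$. For a filling $z$ at $O$ and for $a\in O$, define $z[a]\in A^X$ by
\[
z[a](x)=\begin{cases}w_x(a)&\text{if }x\in X',\\ z_x(a)&\text{otherwise.}\end{cases}
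\]
The group $P$ acts on the fillings at $O$: the filling $z'=(m,h)z$ is given by $z'_{hy}=mz_y$. Comparing entries and using \eqref{eq:w}, we get
\begin{equation}\label{eq:shift}
z[am]=z'[a]\,h\qquad\text{for all }a\in O.
\end{equation}

Suppose that $O\subseteq F$ and $O\notin\Lambda$, and let $z$ be the unique filling at $O$. For each $h\in H_0$ there is $m\in M_0$ with $(m,h)\in P$. Then $am=a$ and $z'=z$, so \eqref{eq:shift} gives $z[a]=z[a]h$. Thus $z[a]\in\Fix(H_0)$ for all $a\in O$.

The orbits in $EM$ contribute at most $b|M|$ further tuples $z[a]$, and those in $\Lambda$ contribute at most $L\cdot|M|\cdot|M|^L$. These numbers add up to $b'$. By the choice of $k$, there is a term operation $f$ that is an $H$-term on \emph{all} the tuples $z[a]$.

For a filling $z$ at $O$ define $\Phi(z)\in A^O$ by $\Phi(z)(a)=f(z[a])$, and let
\[
B_O=\{\Phi(z): z\text{ is a filling at }O\}.
\]
By \eqref{eq:shift} and the choice of $f$,
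\begin{equation}\label{eq:phi}
m\,\Phi(z)=\Phi((m,h)z)\qquad\text{for all }(m,h)\in P.
\end{equation}
So $B_O$ is $M$-invariant. It has at most $|M|^{n^c}$ elements, and only one if $O\notin\Lambda$.

To see that $(B_O)_{O\in\Omega}$ is a box, choose a filling $z^O$ at each $O$. Since $B^j$ is a box, for each $y\in Y_j$ there is a term operation $t_y$ with $t_y|_O=z^O_y$ for all $O$. Put $t_x=w_x$ for $x\in X'$. Then $f((t_x)_{x\in X})$ restricts to $\Phi(z^O)$ on each $O$.

\medskip\noindent\emph{Step 4: the new box has level $c$.}
If $O$ lies in no $\Lambda_j$, then $B_O$ is an $M$-invariant singleton and there is nothing to prove. Let $O\in\Lambda_j$. A filling at $O$ is then determined by its entries indexed by $Y_j$.

For $i<c$, take the filling $z$ whose entries on $Y_j$ all equal one fixpoint of $U_i$ in $B^j_O$. It is fixed by every $(m,h)\in P$ with $m\in U_i$. By \eqref{eq:phi}, the group $U_i$ fixes $\Phi(z)$.

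It remains to treat $U_c$. The orbit $Y_j$ is $\T_c$-movable, so there are $K\le H$, $T\in\T_c$ and an epimorphism $\varphi\colon K\to T$ moving every point of $Y_j$. Since $Q$ is $\T_c$-free, \eqref{eq:onto} allows us to replace $K$ by $K\cap\ker\theta$. By the definition of $\T_c$, there is an epimorphism $\psi\colon U_c\to T$ with $M_0\le\ker\psi$. Let
\[
R=\{(u,g)\in U_c\times K:\psi(u)=\varphi(g)\}.
\]
This group acts on $Y_j$ through $K$ and on $B^j_O$ through $U_c$. For $y\in Y_j$, the projection of $R_y$ to $U_c$ is $\psi^{-1}(\varphi(K_y))$. This is a proper subgroup of $U_c$ containing $M_0$, so it is one of $U_0,\dots,U_{c-1}$ and has a fixpoint in $B^j_O$. By Lemma~\ref{lem:equiv} there is a filling $z$ with
\[
z_{gy}=uz_y\qquad\text{for all }(u,g)\in R\text{ and }y\in Y_j.
\]
Given $u\in U_c\cap\ker\rho$, choose $g$ with $(u,g)\in R$. Then $\rho(u)=1=\theta(g)$, so $(u,g)\in P$, and $(u,g)z=z$. By \eqref{eq:phi}, the element $u$ fixes $\Phi(z)$. The group $M_0$ also fixes $\Phi(z)$, since $O\subseteq F$. By \eqref{eq:split}, all of $U_c$ fixes $\Phi(z)$. This proves the Claim and the theorem.
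\end{proof}

\begin{corollary}\label{cor:algorithm}
Let $G$ be mobile; for instance, let every constituent of $G$ be regular or nilpotent. Then $\Sigma_G$ has the $k$-local-global property for some $k$, and:
\begin{enumerate}
\item It can be decided in polynomial time whether a finite algebra, given by its operation tables, has a $G$-term.
\item A closed oligomorphic clone on a countable set has a $G$-term if and only if it has $G$-terms on all sets of size $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:positive} and Lemma~\ref{lem:groups}(4). Statements (1) and (2) hold whenever $\Sigma_G$ has the $k$-local-global property, by \cite[Lemma 3]{KK} and \cite[Theorem 19]{KK} respectively.
\end{proof}

\section{Failure of local-global for all other groups}\label{sec:negative}

Every $G$-term is an $M$-term for each $M\le G$. So the next theorem gives the implication (3)$\Rightarrow$(1) of Theorem~\ref{thm:main}.

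\begin{theorem}\label{thm:negative}
Let $M\le G\le\Sym(X)$. Suppose that $M$ has no fixpoint and has no $\T$-witness in $G$. Then for every $k\ge1$ there is an algebra $\A_k=(A_k,f_0,\dots,f_k)$ such that:
\begin{itemize}
\item the operations $f_i$ are $n$-ary and idempotent, and $|A_k|=O(k^2)$,
\item on every set of at most $k$ tuples, some $f_i$ is a $G$-term,
\item $\A_k$ has no $M$-term.
\end{itemize}
\end{theorem}

\begin{proof}
Call a subgroup $V\le M$ \emph{critical} if it has an epimorphism onto some $T\in\T$ that maps no proper subgroup of $V$ onto $T$. Conjugates of critical subgroups are critical.

If $N\trianglelefteq M$ contains all critical subgroups, then $M/N$ is $\T$-free. Indeed, otherwise some subgroup containing $N$ has an epimorphism onto a member of $\T$ that is trivial on $N$. A minimal subgroup on which this map is still onto is critical and is not contained in $N$. In particular, critical subgroups exist. Otherwise $M$ would be $\T$-free, and $H=Q=M$ with the identity maps would be a witness.

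We will build an algebra $\mathbf D$ on which $M$ acts by automorphisms. For each fixpoint $\lambda$ of this action we will build an algebra $\mathbf C_\lambda$ that maps onto $\mathbf D$ and has no fixpoint above $\lambda$.

If $M$ acts on a set $C$, then $M\times G$ acts on $C^X$ by $(m,g)c=mcg^{-1}$, where $m$ is applied to each entry. The stabiliser of $c$ is
\[
P_c=\{(m,g)\in M\times G: mc=cg\}.
\]
Let $L_c\le M$ and $H_c\le G$ be its projections, and let $N_c=\{m\in M:mc=c\}$. Then $N_c\trianglelefteq L_c$. Call an operation $f$ \emph{equivariant} if $f(mc)=mf(c)$ for all $m\in M$. By the proof of Lemma~\ref{lem:equiv}, any fixpoint of $N_c$ can serve as the value $f(c)$ of an equivariant map on the $M$-orbit of $c$. Likewise, any fixpoint of $L_c$ can serve as the value $f(c)$ of an equivariant and $G$-invariant map on the $(M\times G)$-orbit of $c$.

\medskip\noindent\emph{Step 1: the algebra $\mathbf D$.}
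Let $R$ be the disjoint union of the coset spaces $M/U$ over all proper subgroups $U$ of $M$. Every proper subgroup has a fixpoint in $R$, but $M$ has none. Let
\[
J=\{(i,V):0\le i\le k,\ V\text{ critical}\},
\]
with the trivial action of $M$, and let $D$ be the disjoint union of $R$ and $J$.

We define equivariant $G$-invariant operations $f_0,\dots,f_k$ on $D$ by giving their values on one representative $d$ of each $(M\times G)$-orbit in $D^X$. There are three types of orbits.
\begin{enumerate}
\item[(a)] $L_d\ne M$. Let $f_i(d)$ be a fixpoint of $L_d$ in $R$. If $d$ is constant, choose its entry.

\item[(b)] $L_d=M$, and $N_d$ contains all critical subgroups. Then $Q=M/N_d$ is $\T$-free. The rule $\theta(g)=mN_d$ for $(m,g)\in P_d$ defines an epimorphism $\theta\colon H_d\to Q$. Since $M$ has no witness, $H_d$ has an orbit $Y_d$ that is not $\T$-movable and whose points are not moved by $\theta$.

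Let $y\in Y_d$. For every $m\in M$ there is $g\in H_d$ with $gy=y$ and $\theta(g)=mN_d$. Then $(m,g)\in P_d$, so $m\,d(y)=d(gy)=d(y)$. Hence $d(y)\in J$. Moreover, $d(gy)=m\,d(y)=d(y)$ for all $(m,g)\in P_d$, so $d$ is constant on $Y_d$. Let $f_i(d)\in J$ be the value of $d$ on $Y_d$.

\item[(c)] $L_d=M$, and some critical subgroup is not contained in $N_d$. Choose such a subgroup $V$ and let $f_i(d)=(i,V)$.
\end{enumerate}
Constant tuples over $R$ have type (a) and constant tuples over $J$ have type (b). So $\mathbf D=(D,f_0,\dots,f_k)$ is idempotent.

\medskip\noindent\emph{Step 2: the algebras $\mathbf C_\lambda$.}
Fix $\lambda=(j,V)\in J$. Let $Z$ be the disjoint union of the spaces $M/U$ over all subgroups $U$ that contain no $M$-conjugate of $V$. Every such $U$ has a fixpoint in $Z$, whereas no conjugate of $V$ has one. In particular $M$ has none. Let $C_\lambda$ be the disjoint union of $D\setminus\{\lambda\}$ and $Z$. Let $\pi\colon C_\lambda\to D$ send $Z$ to $\lambda$ and be the identity elsewhere. This map commutes with the action of $M$.

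We define idempotent equivariant operations $f_i$ on $C_\lambda$ such that $\pi$ is a homomorphism and $f_i$ is $G$-invariant for all $i\ne j$. If $c\in C_\lambda^X$ and $f_i(\pi c)\ne\lambda$, put $f_i(c)=f_i(\pi c)$. This part of the definition is equivariant and $G$-invariant. The remaining tuples form a union of $(M\times G)$-orbits and must receive values in $Z$. For these tuples, $\pi c$ has type (b) or (c).

Suppose that $\pi c$ has type (c). Then $i=j$. The subgroup $N_{\pi c}$ is normal in $M$, hence is the same throughout the orbit of $\pi c$, and it does not contain $V$. So its subgroup $N_c$ contains no conjugate of $V$ and has a fixpoint in $Z$. Thus we can define $f_j$ equivariantly on these tuples.

Suppose that $\pi c$ has type (b). Moving $c$ within its orbit, we may assume that $\pi c$ is one of the representatives $d$ from Step 1. Then $P_c\le P_d$, and $c(y)\in Z$ for all $y\in Y_d$. We claim that $L_c$ contains no conjugate of $V$.

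Assume that it contains a conjugate $W$. Since $W$ is critical, there is an epimorphism $\psi\colon W\to T\in\T$ that maps no proper subgroup onto $T$. Let $P'=P_c\cap(W\times G)$. This group projects onto $W$; let $K\le H_d$ be its other projection. If $y\in Y_d$, $(w,g)\in P'$ and $gy=y$, then $w\,c(y)=c(gy)=c(y)$. Since $W$ has no fixpoint in $Z$, we conclude that
\begin{equation}\label{eq:proper}
\{w:(w,g)\in P'\text{ for some }g\in K_y\}\text{ is a proper subgroup of $W$ for each }y\in Y_d.
\end{equation}
In particular, $\{w:(w,1)\in P'\}$ is a proper normal subgroup of $W$. Its image under $\psi$ is a proper normal subgroup of $T$, and so is trivial. Therefore the rule $\varphi(g)=\psi(w)$ for $(w,g)\in P'$ defines an epimorphism $\varphi\colon K\to T$. By \eqref{eq:proper}, it moves every point of $Y_d$. This contradicts the choice of $Y_d$ and proves the claim.

Hence $L_c$ has a fixpoint in $Z$, and we can define $f_i$ on the orbit of $c$ so that it is equivariant and $G$-invariant. If $c$ is constant, we choose its entry as this fixpoint. Every constant tuple over $Z$ falls under this case, so $\mathbf C_\lambda$ is idempotent.

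\medskip\noindent\emph{Step 3: the algebra $\A_k$.}
Let $A_k$ be the disjoint union of all the sets $C_\lambda$ and one further element $\bot$. On $C_\lambda^X$ let $f_i$ act as in $\mathbf C_\lambda$, and let it send every other tuple to $\bot$. This algebra is idempotent and has $O(k^2)$ elements.

A tuple lies in $C_\lambda^X$ for at most one $\lambda$. So for each tuple, at most one of $f_0,\dots,f_k$ fails to be a $G$-term on it. Given $k$ tuples, one of the $k+1$ operations is therefore a $G$-term on all of them.

Finally, suppose that a term $t$ induces an $M$-term of $\A_k$. Then it induces an $M$-term of every subalgebra $\mathbf C_\lambda$, and of their homomorphic image $\mathbf D$. Since $M$ has no fixpoint in $X$, Lemma~\ref{lem:equiv} gives a tuple $r\in R^X$ with $mr=rm$ for all $m\in M$. In $\mathbf D$ and in each $\mathbf C_\lambda$ we get
\[
m\,t(r)=t(mr)=t(rm)=t(r)\qquad\text{for all }m\in M.
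\]
Thus $\lambda=t^{\mathbf D}(r)$ belongs to $J$. For this $\lambda$, the element $t^{\mathbf C_\lambda}(r)$ is a fixpoint of $M$ in $\pi^{-1}(\lambda)=Z$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The simplest way to apply Theorem~\ref{thm:negative} uses a single prime.

\begin{corollary}\label{cor:prime}
Let $G\le\Gamma\le\Sym(X)$. Suppose that a prime $p$ divides the order of every constituent of $G$, and that $\Gamma$ has an orbit whose length is not divisible by $p$. Then for every $k$ some finite idempotent algebra has $\Gamma$-terms on all sets of size at most $k$, but has no $G$-term. In particular, $\Sigma_G$ does not have the local-global property.
\end{corollary}

\begin{proof}
Let $\T=\{\Z_p\}$ and take $M\le G$ from Lemma~\ref{lem:groups}(3). By Lemma~\ref{lem:groups}(2), this $M$ has no $\T$-witness in $\Gamma$. Apply Theorem~\ref{thm:negative} to $M\le\Gamma$.
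\end{proof}

Under the hypothesis of \cite[Theorem 17]{KK}, the group $G$ has no fixpoint and contains an element of prime order $p$ with a unique fixpoint. Then $n\equiv1\pmod p$, and this element acts nontrivially on every orbit of $G$. So Corollary~\ref{cor:prime} with $\Gamma=\Sym(X)$ contains that theorem, apart from its bound on the size of the algebras. We can also settle all block-symmetric conditions.

\begin{corollary}\label{cor:block}
Let $G=\Sym(n_1)\times\dots\times\Sym(n_r)$ act on disjoint blocks of sizes $n_1\le\dots\le n_r$. Then $\Sigma_G$ has the local-global property if and only if either $n_1=1$, or $n_1=2$ and all $n_i$ are even.
\end{corollary}

\begin{proof}
If $n_1=1$, then a projection is a $G$-term. Let $n_1\ge2$. By Corollary~\ref{cor:prime}, the property forces every prime $p\le n_1$ to divide every $n_i$. A prime divisor of $n_1-1$ rules out $n_1\ge3$, and $p=2$ shows that all $n_i$ are even.

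Conversely, in this case $\Sigma_G$ is equivalent to $\Sigma_{\Sym(2)}$. For one direction add dummy variables. For the other, substitute $x$ in one half of each block and $y$ in the other half. Now apply Lemma~\ref{lem:invariance} and Corollary~\ref{cor:algorithm}.
\end{proof}

\section{The local-global property for transitive groups}\label{sec:transitive}

For transitive groups, the subgroup $M$ and the quotient $Q$ can be removed from the criterion.

\begin{theorem}\label{thm:transitive}
Let $G$ be transitive of degree $n$.
\begin{enumerate}
\item $\Sigma_G$ has the local-global property if and only if, for every simple section $T$ of $G$, some subgroup of $G$ has only $\{T\}$-movable orbits.
\item If $G$ is solvable, then $\Sigma_G$ has the local-global property if and only if every prime divisor of $|G|$ divides $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:main}. If $G$ is mobile, then the condition in (1) follows from Lemma~\ref{lem:groups}(3) with $\T=\{T\}$. Conversely, assume this condition, and let $M\le G$ have no fixpoint. If $M$ is $\T$-free, then $H=Q=M$ gives a witness. Otherwise some $T\in\T$ is a section of $G$. The corresponding subgroup, with $Q$ trivial, gives a witness.

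The simple sections of a solvable group $G$ are the groups $\Z_p$ with $p$ dividing $|G|$. So (2) follows from (1) and Lemma~\ref{lem:groups}(2).
\end{proof}

The group $\langle(1\,2\,3)(4\,5\,6),(1\,4)(2\,5)\rangle\cong A_4$ from \cite[Section 7]{KK} has order $12$ and degree $6$. So its condition has the local-global property and is decidable in polynomial time. On the other hand, Corollary~\ref{cor:prime} excludes every $2$-transitive group of degree $n\ge3$, since its order is divisible by $n-1$.

Two examples explain the form of Definition~\ref{def:mobile}. The first shows that nonabelian simple sections matter, so solvability cannot be dropped from Theorem~\ref{thm:transitive}(2).

\begin{example}
Let $W=\Z_7^5\rtimes A_5$ act on $\Z_7^5$ by translations and coordinate permutations. Let $G=W\times\Z_{30}$ act on the Cartesian product $\Z_7^5\times\Z_{30}$. This group is transitive, and both its order and its degree have the prime divisors $2,3,5,7$.

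Suppose that $H\le G$ has only $\{A_5\}$-movable orbits. Consider any epimorphism $\varphi\colon K\to A_5$ with $K\le H$. The derived group $K'\le H\cap W$ maps onto $A_5$, so its normal Sylow $7$-subgroup has index $60$. By the Schur--Zassenhaus theorem, $K'$ has a subgroup $S$ of order $60$, and $\varphi(S)=A_5$. By the same theorem, all subgroups $S$ obtained in this way are conjugate in $H\cap W$.

Such an $S$ has a fixpoint $y$, as we see by averaging one of its orbits in $\Z_7^5$. Hence every $\varphi$ as above fails to move some point in the $H$-orbit of $y$, a contradiction. So $\Sigma_G$ does not have the local-global property.
\end{example}

The second example shows that for intransitive groups the constituents do not determine the answer.

\begin{example}
The groups
\[
G_1=\langle(1\,2)(3\,4),\ (3\,4\,5),\ (6\,7\,8)\rangle,\qquad G_2=\langle G_1,\ (1\,2)\rangle
\]
have the same orbits and the same constituents. By adding dummy variables and by identifying the last two blocks, we see that $\Sigma_{G_2}$ is equivalent to the condition for $\langle(1\,2)(3\,4\,5)\rangle\le\Sym(5)$. So it has the local-global property, by Lemma~\ref{lem:invariance} and Corollary~\ref{cor:algorithm}.

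Suppose that $(H,Q,\rho,\theta)$ is a $\{\Z_2\}$-witness for $M=G_1\cong\Sym(3)\times\Z_3$ in $G_1$. Then $|Q|\in\{1,3\}$. So $\theta$ can move the points of an orbit only if the constituent of $H$ on that orbit has a quotient $\Z_3$. It follows that $\{1,2\}$ is a $\{\Z_2\}$-movable orbit of $H$, and hence some element of $H$ induces a transposition on $\{3,4,5\}$. Then $H$ has an orbit of odd length in $\{3,4,5\}$ whose constituent is trivial or $\Sym(3)$. This orbit is neither $\{\Z_2\}$-movable nor moved by $\theta$, a contradiction. Thus $\Sigma_{G_1}$ does not have the local-global property.
\end{example}

\section{Discussion and open problems}\label{sec:open}

Theorem~\ref{thm:main} determines when some $k$ works, but not the least such $k$. The bound from Theorem~\ref{thm:positive} is computable from $G$ but large. For a direct product of $r$ regular groups, the value $k=r$ from \cite[Theorem 15]{KK} is much better.

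\begin{question}
Does $\Sigma_G$ have the $k$-local-global property with $k$ polynomial in $|G|$, for every mobile group $G$?
\end{question}

Theorem~\ref{thm:negative} rules out one kind of algorithm and gives no complexity lower bound. In particular, the complexity of deciding $\Sigma_{\Sym(n)}$ for $n\ge3$, asked for in \cite[Question 20]{KK}, is not settled here.

\begin{question}
Is there a group $G$ that is not mobile, but for which the existence of a $G$-term in a finite algebra can be decided in polynomial time?
\end{question}

Finally, by Lemma~\ref{lem:invariance} the local-global property of a height 1 condition depends only on its interpretability class. This suggests looking for a criterion beyond permutation groups.

\begin{question}
Is it decidable whether a given strong Maltsev condition of height 1 has the local-global property?
\end{question}

\end{document}
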